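\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, a4wide}

\title[A short proof of Sugiyama's formula]{Polynomial Maps with Prescribed
Fixed-Point Multipliers: A Short Proof of Sugiyama's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F10; Secondary 05A19, 55M25}
\keywords{fixed-point multipliers, monic centered polynomials, Lagrange inversion,
Brouwer degree, cycles of permutations}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Roman{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

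\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{abstract}
Sugiyama found a closed formula for the number of monic centered polynomials of
degree $d$ whose fixed points have prescribed multipliers, none equal to $1$.
We give a short self-contained proof, valid for every such choice of multipliers.
The count is a Brouwer degree, and one antiholomorphic perturbation turns it into
a sum over the permutations of $d-1$ letters. No compactification and no
multiplicities of degenerate solutions are needed. We also show that Sugiyama's
earlier recursion is solved by a single Lagrange inversion.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives new proofs of the main results of Sugiyama~\cite{S2}.

We begin with the setting. For $d\ge2$, write $\mathrm{MP}_d$ for the space of
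complex polynomials of degree $d$ modulo affine conjugacy, and $\mathrm{MC}_d$
for the space of monic centered polynomials of degree $d$. Recording the
multipliers at the $d$ fixed points, without regard to order, defines maps
\[
 \Phi_d:\mathrm{MP}_d\to\CC^d/\mathfrak S_d
 \qquad\text{and}\qquad
 \widehat\Phi_d:\mathrm{MC}_d\to\CC^d/\mathfrak S_d .
\]
The problem is to count their fibers over a collection
$\lambda_1,\dots,\lambda_d$ with all $\lambda_i\ne1$.

Fujimura~\cite{Fu} showed that a generic fiber of $\Phi_d$ has $(d-2)!$ points.
The difficulty arises when proper subsums of $\sum_i 1/(1-\lambda_i)$ vanish.
The equations for the fixed points then have extra solutions, possibly in
families of positive dimension, in which fixed points collide.
Sugiyama~\cite{S1} computed their multiplicities and obtained a recursion for the
count. In~\cite{S2} he solved the recursion by an induction involving a family of
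symmetric polynomials.

Other approaches are now known. The numbers $1/(1-\lambda_i)$ are the residues of
$dz/(z-f(z))$, so one is counting differentials with a single zero and given
residues. After work of Gendron and Tahar~\cite{GT}, Chen and Prado~\cite{CP}
solved that problem for poles of any order, using intersection theory on a
compactified moduli space. Das~\cite{Das} gave two algebraic proofs, in
characteristic $p$ at least the total pole order. Both pass through an analysis
of collisions and a recursion, which is inverted by a form of Sugiyama's
identity. The same closed expression had appeared in Kochetkov's enumeration of
weighted plane trees~\cite{Ko}, for which Lu and Song~\cite{LS} found a
combinatorial proof by encoding trees as permutations. These trees correspond to
real residues.

Our proof reaches the closed formula directly. The fixed points are the solutions
of a system of weighted power-sum equations, and their number is a Brouwer
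degree. We add to the weight of each unknown $\zeta_i$ a small multiple of
$\overline{\zeta_i}{}^{\,d-1}$. A contour integral shows that the degree does not
change. After a row operation the last equation of the new system factors, and
the factors correspond to the ways of inserting a letter into a permutation. This
gives the formula. Degenerate solutions are never counted, and there is no
recursion over partitions to derive or invert. That the formula also solves the
recursion of~\cite{S1} is a separate calculation of a few lines. We do not treat
the higher-order poles of~\cite{CP,Das}.

The only outside tools are elementary complex analysis, Sard's theorem and the
basic properties of the Brouwer degree. The elementary steps that we share with
earlier papers are proved here and credited where they occur. To our knowledge,
the perturbation and the computation of its degree are new, as is the use of
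Lagrange inversion for this recursion.

Sections~\ref{sec:main1} and~\ref{sec:main2} state the results.
Section~\ref{sec:proof1} solves the recursion, and Section~\ref{sec:proof2}
counts the fibers. The Appendix explains the choice of the perturbation and gives
two examples.

\section{Main result 1}\label{sec:main1}

This section concerns the recursion and the fibers of $\Phi_d$ counted with
multiplicity. For $d\ge2$ let
\[
 V_d:=\Bigl\{\lambda\in(\CC\setminus\{1\})^d \Bigm|
 \sum_{i=1}^d\frac1{1-\lambda_i}=0\Bigr\}.
\]
By the residue theorem, the multipliers of a polynomial with $d$ simple fixed
points form a point of $V_d$. We write $\cl\lambda$ for the image of $\lambda$ in
$\CC^d/\mathfrak S_d$; a bar always means complex conjugation.

\begin{definition}
For $\lambda\in V_d$ and $I\subseteq\{1,\dots,d\}$, put
\[
 m_i:=\frac1{1-\lambda_i},\qquad m(I):=\sum_{i\in I}m_i,\qquad
 \lambda_I:=(\lambda_i)_{i\in I}.
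\]
We call $I$ \emph{balanced} if $I\neq\emptyset$ and $m(I)=0$; then $\#I\ge2$ and
$\lambda_I\in V_{\#I}$. Let $\mathfrak I'(\lambda)$ be the set of partitions of
$\{1,\dots,d\}$ into balanced blocks, and $\mathfrak I(\lambda)$ the subset of
those with at least two blocks.
\end{definition}

\begin{definition}[Sugiyama]
The integers $s_d(\lambda)$, for $d\ge2$ and $\lambda\in V_d$, are defined by the
recursion
\begin{equation}\label{eq:rec}
 s_d(\lambda)=(d-2)!-\sum_{\II\in\mathfrak I(\lambda)}
 \Biggl(\prod_{k=d-\#\II+1}^{d-2}k\Biggr)
 \prod_{I\in\II}\bigl((\#I-1)\,s_{\#I}(\lambda_I)\bigr),
\end{equation}
where an empty product is $1$.
\end{definition}

The \emph{multiplicity} of a point in a fiber of $\Phi_d$ is the local degree of
$\Phi_d$ there, that is, the number of nearby preimages of a generic nearby value.

\begin{mtheorem}[{\cite[Theorem I]{S2}}]\label{thm:1}
For every $d\ge2$ and every $\lambda\in V_d$,
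\begin{equation}\label{eq:closed}
 (d-1)s_d(\lambda)=\sum_{\II\in\mathfrak I'(\lambda)}
 (1-d)^{\#\II-1}\prod_{I\in\II}(\#I-1)!.
\end{equation}
Moreover, $\Phi_d^{-1}(\cl\lambda)$ has $s_d(\lambda)$ points counted with
multiplicity.
\end{mtheorem}

\begin{remark}
In~\cite{S2} the last assertion is imported from~\cite{S1}. Here we prove
\eqref{eq:closed} in Section~\ref{sec:proof1} and the last assertion in
Section~\ref{sec:proof2}, assuming nothing from either paper.
\end{remark}

\section{Main result 2}\label{sec:main2}

We turn to the space
\[
 \mathrm{MC}_d=\{z^d+b_{d-2}z^{d-2}+\dots+b_0\mid b_0,\dots,b_{d-2}\in\CC\}
\]
and count the fibers of $\widehat\Phi_d$ as sets. For $\lambda\in V_d$, let
$\mathfrak K(\lambda)$ be the partition of $\{1,\dots,d\}$ in which $i$ and $j$
share a block exactly when $\lambda_i=\lambda_j$.

\begin{mtheorem}[{\cite[Theorem II]{S2}}]\label{thm:2}
For every $d\ge2$ and every $\lambda\in V_d$,
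\[
 \#\widehat\Phi_d^{-1}(\cl\lambda)
 =\frac{(d-1)s_d(\lambda)}{\prod_{K\in\mathfrak K(\lambda)}(\#K)!}.
\]
\end{mtheorem}

For $\sigma\in\mathfrak S_{d-1}$, let $\beta(\sigma)$ be the number of cycles of
$\sigma$ that are balanced as subsets of $\{1,\dots,d-1\}$. Throughout, $0^0=1$.

\begin{mcorollary}\label{cor:3}
For every $d\ge2$ and every $\lambda\in V_d$,
\[
 \#\widehat\Phi_d^{-1}(\cl\lambda)\cdot\prod_{K\in\mathfrak K(\lambda)}(\#K)!
 =\sum_{\II\in\mathfrak I'(\lambda)}(1-d)^{\#\II-1}\prod_{I\in\II}(\#I-1)!
 =\sum_{\sigma\in\mathfrak S_{d-1}}(2-d)^{\beta(\sigma)}.
\]
\end{mcorollary}

\begin{remark}
The first equality is \cite[Corollary III]{S2}. The last expression is the one
that our argument produces. The proof of Corollary~\ref{cor:3} in
Section~\ref{sec:proof2} uses neither \eqref{eq:rec} nor
Section~\ref{sec:proof1}.
\end{remark}

\section{Proof of the formula in Theorem~\ref{thm:1}}\label{sec:proof1}

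For a balanced set $I$, let
\[
 E_I:=\sum_{\mathbb J\in\mathfrak I'(\lambda_I)}
 (1-\#I)^{\#\mathbb J-1}\prod_{J\in\mathbb J}(\#J-1)!
\]
be the right-hand side of \eqref{eq:closed} for $\lambda_I$. By induction on $d$,
it is enough to show that the numbers $E_I/(\#I-1)$ satisfy \eqref{eq:rec}. After
multiplication by $d(d-1)$, this reads
\begin{equation}\label{eq:goal}
 \sum_{\II\in\mathfrak I'(\lambda)}d(d-1)\cdots(d-\#\II+1)\prod_{I\in\II}E_I=d!.
\end{equation}

We use the ring $A:=\mathbb Q[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, a standard
device for sums over set partitions. Write $x^I:=\prod_{i\in I}x_i$, and put
\[
 B(z):=\sum_{I\text{ balanced}}(\#I-1)!\,x^Iz^{\#I},\qquad y:=ze^{B(z)}.
\]
Then $A[[z]]=A[[y]]$. Formal residues in $y$ and in $z$ agree, because $y^k\,dy$
is exact for $k\ne-1$ and $dy/y=dz/z+dB$. Let $[y^k]$ and $[z^k]$ denote
extraction of coefficients. For integers $t,k\ge1$, integration by parts gives
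\begin{equation}\label{eq:lagrange}
\begin{split}
 [y^k]\,e^{tB}
 &=\Res\frac{e^{tB}\,dy}{y^{k+1}}
  =\frac1k\Res\frac{d(e^{tB})}{y^{k}}\\
 &=\frac tk\,[z^{k-1}]\,B'e^{(t-k)B}
  =t\sum_{l\ge1}(t-k)^{l-1}\,[z^k]\,\frac{B^l}{l!}.
\end{split}
\end{equation}
(This is Lagrange inversion, with Jacobi's proof; see \cite[Section 4.1]{Ge}.)

Since $x_i^2=0$, the terms of $B^l/l!$ are indexed by the unordered families of
$l$ disjoint balanced sets. So the case $t=1$ of \eqref{eq:lagrange} says that
\[
 e^{B}=1+\sum_{I\text{ balanced}}E_I\,x^Iy^{\#I}.
\]
Raise this to the $d$-th power. The coefficient of $x_1\cdots x_d\,y^d$ is the
left-hand side of \eqref{eq:goal}, since the blocks of a partition must come from
distinct factors. On the other hand, the case $t=k=d$ of \eqref{eq:lagrange} gives
\[
 [y^d]\,e^{dB}=d\cdot[z^d]\,B=d!\,x_1\cdots x_d .
\]
This proves \eqref{eq:goal}, and hence \eqref{eq:closed}.\qed

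\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

Fix $\lambda\in V_d$ and put $n:=d-1$. For
$\zeta=(\zeta_1,\dots,\zeta_n)\in\CC^n$ we always set $\zeta_d:=0$ and
$P_\zeta(z):=\prod_{i=1}^d(z-\zeta_i)$. The fixed points of $z+P_\zeta(z)$ are
$\zeta_1,\dots,\zeta_d$, so the set to be counted is
\[
 Z(\lambda):=\{\zeta\in\CC^n\mid 1+P_\zeta'(\zeta_i)=\lambda_i
 \text{ for }1\le i\le d\}.
\]
We first describe it by power sums, as is done in \cite[Section 4]{S1}; see also
\cite{Fu,Ko}. Let $\mathbf e:=(0,\dots,0,1)\in\CC^n$.

\begin{lemma}\label{lem:eq}
\textup{(1)} Let $w_1,\dots,w_d,\delta\in\CC$ with $w_1+\dots+w_d=0$. Then
\[
 \sum_{i=1}^n w_i\,(\zeta_i,\zeta_i^2,\dots,\zeta_i^n)+\delta\mathbf e=0
 \quad\Longleftrightarrow\quad
 \sum_{i=1}^d\frac{w_i}{z-\zeta_i}+\frac{\delta}{P_\zeta(z)}\equiv0 .
\]

\textup{(2)} The set $Z(\lambda)$ is the zero set of
$\zeta\mapsto\sum_{i=1}^n m_i(\zeta_i,\dots,\zeta_i^n)+\mathbf e$, and the
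Jacobian of this map is nonzero on $Z(\lambda)$.
\end{lemma}

\begin{proof}
(1) The rational function is a polynomial divided by $P_\zeta$, so it vanishes
identically if and only if it is $O(z^{-d-1})$ at infinity. It is $O(z^{-2})$,
and its coefficients of $z^{-2},\dots,z^{-d}$ are the components of the vector on
the left.

(2) The identity $\sum_i m_i/(z-\zeta_i)=-1/P_\zeta(z)$ holds exactly when the
roots of $P_\zeta$ are simple and $m_i=-1/P'_\zeta(\zeta_i)$ for all $i$, that
is, when $\zeta\in Z(\lambda)$. The Jacobian is
$n!\,m_1\cdots m_n\prod_{i<j\le n}(\zeta_j-\zeta_i)$.
\end{proof}

All the remaining assertions follow from the next proposition.

\begin{proposition}\label{prop:key}
The set $Z(\lambda)$ is finite, and
$\#Z(\lambda)=\sum_{\sigma\in\mathfrak S_n}(1-n)^{\beta(\sigma)}$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:3} and Theorem~\ref{thm:2}, assuming
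Proposition~\ref{prop:key}]
A monic polynomial with numbered fixed points has exactly one conjugate by a
translation that is centered, and exactly one whose last fixed point is $0$. Thus
a point of $Z(\lambda)$ amounts to an element of
$\widehat\Phi_d^{-1}(\cl\lambda)$ together with a numbering of its fixed points
in which the $i$-th has multiplier $\lambda_i$. Each element has
$\prod_{K\in\mathfrak K(\lambda)}(\#K)!$ such numberings (compare
\cite[Section 5]{S2}). So the first and last expressions in Corollary~\ref{cor:3}
both equal $\#Z(\lambda)$.

By the binomial theorem, $(1-n)^{\beta(\sigma)}$ is the sum of $(-n)^r$ over all
sets $\{I_1,\dots,I_r\}$ of balanced cycles of $\sigma$, with $r\geq 0$.
Adjoining the complementary block $I_0\ni d$ identifies the families
$\{I_1,\dots,I_r\}$ of disjoint balanced subsets of $\{1,\dots,n\}$ with the
elements of $\mathfrak I'(\lambda)$. Exactly $\prod_{u=0}^r(\#I_u-1)!$
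permutations have $I_1,\dots,I_r$ among their cycles: we choose a cyclic order on
each of these sets and any permutation of $I_0\setminus\{d\}$. This gives the
middle expression in Corollary~\ref{cor:3}. By \eqref{eq:closed} we obtain
$\#Z(\lambda)=n\,s_d(\lambda)$, and Theorem~\ref{thm:2} follows.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:1}, assuming
Proposition~\ref{prop:key}]
The $n$-th roots of unity act freely on $Z(\lambda)$ by scalar multiplication.
The orbits are the affine conjugacy classes of polynomials with fixed points
numbered as above. A generic $\lambda'\in V_d$ near $\lambda$ has distinct
coordinates, so for $\lambda'$ the numbering is unique, and
$\Phi_d^{-1}(\cl{\lambda'})$ is the set of orbits in $Z(\lambda')$. Fixed points
and multipliers vary continuously with the polynomial. Hence the classes near
$\Phi_d^{-1}(\cl\lambda)$ are those coming from points of $Z(\lambda')$ near
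$Z(\lambda)$. By Lemma~\ref{lem:eq}(2) and the implicit function theorem, there
is exactly one such point near each point of $Z(\lambda)$. The multiplicities
therefore add up to $\#Z(\lambda)/n=s_d(\lambda)$.
\end{proof}

\medskip

It remains to prove Proposition~\ref{prop:key}. Let $D\subset\CC^n$ be the open
unit polydisc. For a vector $a\in\CC^n$, to be chosen in the next lemma, and real
$\eps,\delta\ge0$, we consider the map
\[
 H_{\eps,\delta}(\zeta):=\sum_{i=1}^n
 \bigl(m_i+\eps a_i\overline{\zeta_i}{}^{\,n}\bigr)
 (\zeta_i,\zeta_i^2,\dots,\zeta_i^n)+\delta\mathbf e .
\]
The two sides of Proposition~\ref{prop:key} will be the degrees of $H_{0,\eta}$
and $H_{\eta,0}$ on $D$ for small $\eta>0$. Put $a(I):=\sum_{i\in I}a_i$. For
$\xi\in\CC^n\setminus\{0\}$, we denote by $c_1,\dots,c_r$ $(r\ge1)$ the distinct
nonzero values among the $\xi_i$, and put $I_u:=\{i\mid\xi_i=c_u\}$.

\begin{lemma}\label{lem:generic}
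For almost every $a\in\CC^n$, there are no $\xi\in\CC^n\setminus\{0\}$ and
$\theta\in[0,1]$ such that
\begin{equation}\label{eq:bad}
 \theta\,a(I_u)\,\overline{c_u}{}^{\,n}
 +(1-\theta)\Res_{c_u}\frac{dz}{P_\xi(z)}=0
 \qquad\text{for all }1\le u\le r.
\end{equation}
\end{lemma}

\begin{proof}
The case $\theta=0$ is a known fact (\cite[Lemma 3.6]{BCGGM},
\cite[Lemma 4.2]{Das}), whose proof we recall. The residues of $dz/P_\xi$ sum to
zero, so \eqref{eq:bad} makes all of them vanish, including the one at $0$. Then
$1/P_\xi$ has a rational primitive vanishing at infinity. This primitive has a
zero of order $d-1$ there, but only $d-(r+1)\le d-2$ poles counted with
multiplicity, which is impossible.

Let $\theta>0$, and put $\gamma_u:=c_u/c_1$. The residues are homogeneous of
degree $-n$ in $\xi$, so \eqref{eq:bad} becomes
\[
 a(I_u)=t\;\overline{\gamma_u}{}^{\,-n}\Res_{\gamma_u}\frac{dz}{P_{\xi/c_1}(z)}
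 \quad(1\le u\le r),\qquad\text{where }\
 t:=\frac{\theta-1}{\theta\,|c_1|^{2n}}\in\mathbb R .
\]
Fix the sets $I_1,\dots,I_r$, for which there are finitely many choices. The
right-hand sides are then smooth functions of $(t,\gamma_2,\dots,\gamma_r)$, that
is, of only $2r-1$ real parameters. So they range over a set of measure zero in
$\CC^r$. The linear map $a\mapsto(a(I_1),\dots,a(I_r))$ is onto, and hence $a$ is
confined to a set of measure zero in $\CC^n$.
\end{proof}

From now on we fix such an $a$, with $a(I)\ne0$ for every nonempty
$I\subseteq\{1,\dots,n\}$.

\begin{lemma}\label{lem:boundary}
If $\eta>0$ is small enough, then $H_{\eps,\delta}$ has no zero on $\partial D$
whenever $\eps,\delta\geq0$ and $0<\eps+\delta\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of triples $(\eps,\delta,\zeta)$ with
$H_{\eps,\delta}(\zeta)=0$, along which
\[
 \eps+\delta\to0,\qquad \frac{\eps}{\eps+\delta}\to\theta\in[0,1],\qquad
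 \zeta\to\xi\in\partial D .
\]
Let $c_u$ and $I_u$ be attached to $\xi$ as above. We sum the residues over each
cluster, as in \cite[Lemma 4.3]{Das}. Apply Lemma~\ref{lem:eq}(1) with
$w_i=m_i+\eps a_i\overline{\zeta_i}{}^{\,n}$ for $i\le n$ and
$w_d=-(w_1+\dots+w_n)$, and integrate over a small fixed circle $\Gamma_u$ around
$c_u$. Far enough along the sequence, this gives
\[
 m(I_u)+\eps\sum_{i\in I_u}a_i\overline{\zeta_i}{}^{\,n}
 +\delta\cdot\frac{1}{2\pi\sqrt{-1}}\oint_{\Gamma_u}\frac{dz}{P_\zeta(z)}=0 .
\]
The coefficients of $\eps$ and $\delta$ tend to $a(I_u)\overline{c_u}{}^{\,n}$
and $\Res_{c_u}dz/P_\xi$. Hence the constant $m(I_u)$ is zero. Dividing by
$\eps+\delta$ and passing to the limit, we obtain \eqref{eq:bad}, contrary to the
choice of $a$.
\end{proof}

We recall the properties of the Brouwer degree that we need; see
\cite[Chapter 1]{De}. A smooth map $G:\CC^n\to\CC^n$ without zeros on
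$\partial D$ has a degree $\deg G\in\mathbb Z$ on $D$, which is constant along
homotopies without zeros on $\partial D$. If the zeros of $G$ in $D$ are
nondegenerate, then $\deg G$ is the sum of the signs of the real Jacobian at
these zeros. The degree is multiplicative for Cartesian products of maps, and for
$n=1$ it is the winding number along the unit circle.

These properties give a product rule. If $F:\CC^n\to\CC^{n-1}$ and
$g,h:\CC^n\to\CC$ are smooth and $(F,gh)$ has no zero on $\partial D$, then
\begin{equation}\label{eq:product}
 \deg(F,gh)=\deg(F,g)+\deg(F,h).
\end{equation}
Indeed, by Sard's theorem we may add small constants to $F,g,h$ so that these
three have no common zero, and all zeros of $(F,g)$ and $(F,h)$ are
nondegenerate. The zero set of $(F,gh)$ is then the disjoint union of those of
$(F,g)$ and $(F,h)$, and the Jacobians are multiplied by $|h|^2>0$ and $|g|^2>0$
respectively.

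\begin{lemma}\label{lem:cycles}
Let $\varphi_1,\dots,\varphi_n:\CC\to\CC$ be smooth. Suppose that for each
nonempty $I\subseteq\{1,\dots,n\}$ the sum $\sum_{i\in I}\varphi_i$ has no zero
in $0<|z|\le1$, and let $\nu(I)$ be its winding number along $|z|=1$. Then the map
\[
 G(\zeta):=\sum_{i=1}^n\varphi_i(\zeta_i)\,(1,\zeta_i,\dots,\zeta_i^{n-1})
\]
has no zero in $\overline D\setminus\{0\}$, and
\begin{equation}\label{eq:cycles}
 \deg G=\sum_{\sigma\in\mathfrak S_n}\ \prod_{C\text{ a cycle of }\sigma}\nu(C).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\zeta\in\overline D$ and $G(\zeta)=0$. The vectors $(1,c,\dots,c^{n-1})$
for the distinct values $c$ of the $\zeta_i$ are linearly independent. So
$\sum_{i:\,\zeta_i=c}\varphi_i(c)=0$ for each such $c$, which forces $c=0$.

Write $\Delta(\varphi_1,\dots,\varphi_n):=\deg G$. We prove \eqref{eq:cycles} by
induction on $n$, the case $n=1$ being clear. Let $F$ consist of the first $n-1$
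components of $G$. Deform the last component through
\[
 \sum_{i=1}^n\varphi_i(\zeta_i)\prod_{j<n}(\zeta_i-t\zeta_j),\qquad 0\le t\le1 .
\]
This only adds multiples of the components of $F$, so the zero set does not
change. At $t=1$ only the term $i=n$ survives, and \eqref{eq:product} gives
\[
 \deg G=\deg\bigl(F,\varphi_n(\zeta_n)\bigr)+\sum_{j<n}\deg(F,\zeta_n-\zeta_j).
\]

In $(F,\varphi_n(\zeta_n))$ we may shrink the term $i=n$ of $F$ to zero without
changing the zero set. The result is a Cartesian product, of degree
$\nu(\{n\})\,\Delta(\varphi_1,\dots,\varphi_{n-1})$.

In $(F,\zeta_n-\zeta_j)$ we may replace $\zeta_n$ inside $F$ by
$(1-t)\zeta_n+t\zeta_j$, again without changing the zero set. At $t=1$, the map
$F$ has become the map of the lemma for the $n-1$ functions
$\varphi_1,\dots,\varphi_j+\varphi_n,\dots,\varphi_{n-1}$. Its vanishing in
$\overline D$ forces $\zeta_j=0$, so we may then deform $\zeta_n-\zeta_j$
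linearly to $\zeta_n$, and we again have a Cartesian product. Therefore
\[
 \Delta(\varphi_1,\dots,\varphi_n)
 =\nu(\{n\})\,\Delta(\varphi_1,\dots,\varphi_{n-1})
 +\sum_{j<n}\Delta(\varphi_1,\dots,\varphi_j+\varphi_n,\dots,\varphi_{n-1}).
\]
By induction, the first term is the part of the sum \eqref{eq:cycles} with
$\sigma(n)=n$. The term indexed by $j$ is the part with $\sigma(j)=n$, since such
a $\sigma$ arises from a unique element of $\mathfrak S_{n-1}$ by inserting $n$
after $j$ in its cycle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\eta$ as in Lemma~\ref{lem:boundary}, and so small that
$\eta|a(I)|<|m(I)|$ for all $I\subseteq\{1,\dots,n\}$ with $m(I)\ne0$. The
homotopy $H_{t\eta,(1-t)\eta}$, $0\le t\le1$, shows that
\[
 \deg H_{0,\eta}=\deg H_{\eta,0}.
\]

The map $H_{0,\eta}$ is holomorphic. By Lemma~\ref{lem:eq}(2) and scaling, its
zero set is $\eta^{1/n}Z(\lambda)$, and its real Jacobian is positive at each
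zero. All the zeros lie in $D$: if $\zeta$ were a zero with
$R:=\max_i|\zeta_i|\ge1$, then $\zeta/R\in\partial D$ would be a zero of
$H_{0,\eta/R^n}$, contrary to Lemma~\ref{lem:boundary}. So the zero set is
compact and discrete, hence finite, and $\deg H_{0,\eta}=\#Z(\lambda)$.

The map $H_{\eta,0}$ is the map $G$ of Lemma~\ref{lem:cycles} for
$\varphi_i(z)=z\,(m_i+\eta a_i\overline z^{\,n})$. The function
\[
 \sum_{i\in I}\varphi_i(z)=z\,\bigl(m(I)+\eta\,a(I)\,\overline z^{\,n}\bigr)
\]
has no zero in $0<|z|\le1$. Its winding number is $1-n$ if $I$ is balanced, and
$1$ otherwise. Hence
$\deg H_{\eta,0}=\sum_{\sigma\in\mathfrak S_n}(1-n)^{\beta(\sigma)}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:1} and~\ref{thm:2} and of
Corollary~\ref{cor:3}.

\section*{Appendix}

\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

We explain the choice of the perturbation; nothing here is needed for the proofs.
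When $\xi$ is multiplied by a number $\omega$ of modulus one, the residues of
$dz/P_\xi$ are multiplied by $\omega^{-n}$. The function $\overline z^{\,n}$
transforms in the same way and, unlike $z^{-n}$, is smooth at the origin. This
common symmetry makes the parameter $t$ in Lemma~\ref{lem:generic} real, which
saves the one dimension needed there. It also accounts for the powers of $1-d$ in
\eqref{eq:closed}, whose origin Chen and Prado comment on in the introduction
of~\cite{CP}: each factor $1-d$ is the winding number of $\overline z^{\,d-1}$.

\begin{example}
Let $d=4$ and $(m_1,\dots,m_4)=(1,-1,2,-2)$. The only element of $\mathfrak S_3$
with a balanced cycle is $(1\,2)$. Hence $\#Z(\lambda)=5-2=3$ and
$s_4(\lambda)=1$.
\end{example}

\begin{example}
Let $d=6$ and $(m_1,\dots,m_6)=(1,1,2,-1,-1,-2)$. The numbers of
$\sigma\in\mathfrak S_5$ with $\beta(\sigma)=0,1,2$ are $88$, $30$ and $2$. Hence
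$\#Z(\lambda)=88-4\cdot30+16\cdot2=0$. The fiber is empty, in agreement with
\cite[Example 1]{S1}.
\end{example}

\end{document}
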